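\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ess}{\mathscr{S}}
\newcommand{\set}[2]{\{ #1 \, : \, #2\}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\ac}{cap}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{ques}[equation]{Question}

\title{Domains with a Complete Carath\'eodory Metric\\ Need Not Be Carath\'eodory Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a bounded plane domain whose infinitesimal Carath\'eodory metric is complete, although its Carath\'eodory distance is not. We characterize the bounded plane domains with a complete Carath\'eodory metric in terms of analytic capacity, and deduce that the example is sharp in two respects.

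For domains of holomorphy in $\C^2$ we show that the metric can be complete when the bounded holomorphic functions do not separate points, and that it can degenerate when the distance is complete.
\end{abstract}

\section{Motivation}

The bounded holomorphic functions on a domain measure it in two ways. Asking how far apart they can send two points leads to the Carath\'eodory distance. Asking how much they can stretch a tangent vector leads to the infinitesimal Carath\'eodory metric, studied by Reiffen \cite{rei}. Integrating the metric gives the inner Carath\'eodory distance, and Barth \cite{bar} observed that this can be strictly larger than the original one. So there are two notions of Carath\'eodory completeness. We study whether they are the same.

The comparison of notions of completeness is an old theme in the theory of invariant distances; see \cite{kob,jp91} and the monograph \cite{jp}. Completeness of the distance is well understood in the plane, through the work of Selby \cite{sel} and Sibony \cite{sib}. Less is known about completeness of the metric. Zwonek \cite{zwo} determined when it holds for bounded pseudoconvex Reinhardt domains, and there the two notions agree. Zapa\l{}owski \cite{zap} used domains of Zalcman type to distinguish between the completeness of Reiffen metrics of different orders. To our knowledge it has remained open whether a bounded domain with a complete Carath\'eodory metric must have a complete Carath\'eodory distance.

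We show that it need not, already in dimension one. The reason is simple. Remove from a unit square a grid of $N^2$ discs whose radii add up to $\epsilon$. The values of the new bounded functions are governed by the kernel $1/|z|$, which is locally integrable, and away from the discs they change by $O(\epsilon)$. Their derivatives are governed by $1/|z|^2$, which is not, and at every point of the square that remains some derivative has size $\epsilon \log N$.

\section{Introduction}

If $G$ is a domain in $\C^n$, we let $\ess(G)$ denote the set of holomorphic maps from $G$ into the unit disc $\D$. The \emph{Carath\'eodory pseudodistance} and \emph{pseudometric} are
\begin{align*}
c_G(\lambda,\mu) &= \sup\set{\tanh^{-1}|f(\lambda)|}{f\in\ess(G),\ f(\mu)=0},\\
\gamma_G(\lambda;v) &= \sup\set{|Df(\lambda)v|}{f\in\ess(G)}.
\end{align*}
Both are continuous, and neither is increased by a holomorphic map. In the plane we write $\gamma_G(z)$ for $\gamma_G(z;1)$. By a \emph{path} we mean a locally piecewise $C^1$ map $\alpha:[0,1)\to G$. Its \emph{$\gamma$-length} is $\int\gamma_G(\alpha;\alpha')\,dt$, and the $\gamma$-length of any piece of it dominates the value of $c_G$ at the endpoints of that piece. These facts can be found in \cite{jp}.

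\begin{defin}
A domain $G$ is \emph{$c$-hyperbolic} if $c_G(\lambda,\mu)>0$ whenever $\lambda\ne\mu$. A $c$-hyperbolic domain is \emph{$c$-complete} if every $c_G$-Cauchy sequence converges, in the usual topology, to a point of $G$. It is \emph{finitely compact} if every $c_G$-ball is relatively compact in $G$.
\end{defin}

\begin{defin}
A domain $G$ is \emph{$\gamma$-hyperbolic} if $\gamma_G(\lambda;v)>0$ whenever $v\neq 0$. A $\gamma$-hyperbolic domain is \emph{$\gamma$-complete} if every path of finite $\gamma$-length converges to a point of $G$.
\end{defin}

For a $\gamma$-hyperbolic domain, the last condition says that the inner Carath\'eodory distance is complete. A bounded domain is hyperbolic in both senses, and for such a domain
\begin{equation}\label{eq.chain}
\text{finitely compact}\ \implies\ c\text{-complete}\ \implies\ \gamma\text{-complete}.
\end{equation}

In the plane these properties are tied to analytic capacity. If $E\subset\C$ is compact, its \emph{analytic capacity} $\ac E$ is the maximum of $|g'(\infty)|$ over all functions $g$ that are holomorphic off $E$, are bounded by $1$, and vanish at $\infty$. Here $g'(\infty)=\lim_{z\to\infty}zg(z)$. Capacity is monotone, and the closed disc $\overline\Delta(a,r)$ has capacity $r$. We shall use the following theorem of Tolsa \cite{tol}, but only in Section \ref{sec.cons}.

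\begin{thm}\label{thm.tolsa}
There is an absolute constant $C$ such that $\ac E\le C\sum_j\ac E_j$ whenever a compact set $E$ is covered by countably many compact sets $E_j$.
\end{thm}

For a plane domain $D$, a point $z\in\C$ and $k\in\Z$, let
\[
E_k(z)=\set{\zeta\in\C\setminus D}{2^{-k-1}\le|\zeta-z|\le 2^{-k+1}}.
\]
The next result is due to Selby \cite{sel} and Sibony \cite{sib}. It rests on Melnikov's peak point criterion \cite{mel}, in the form given by Gamelin and Garnett \cite{gg}. See \cite{edi} for a recent account.

\begin{thm}\label{thm.ss}
A bounded plane domain $D$ is $c$-complete if and only if it is finitely compact, and this happens if and only if
\[
\sum_{k\ge0}2^k\ac E_k(\zeta)=\infty\qquad\text{for every }\zeta\in\partial D.
\]
\end{thm}

The criterion is usually stated with annuli of ratio $2$. By Theorem \ref{thm.tolsa} this makes no difference. So the first arrow in \eqref{eq.chain} can be reversed in the plane. It cannot be reversed for analytic spaces \cite{jpv}. Our concern is with the second arrow, and we divide it into three problems.

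\medskip\noindent
{\bf Problem A.} Is every bounded $\gamma$-complete domain $c$-complete?

\medskip\noindent
{\bf Problem B.} Which bounded plane domains are $\gamma$-complete?

\medskip\noindent
{\bf Problem C.} For unbounded domains, does completeness in one of the two senses at least imply hyperbolicity in the other?

\section{Results}

\subsection{Problem A}

In Section \ref{sec.exist} we show that a lower bound on the metric, however strong, does not prevent an entire line from being small for the distance. The answer to Problem A follows.

\medskip\noindent
{\bf Theorem \ref{thm.main}.}
There are pairwise disjoint discs $\overline\Delta(a_j,r_j)$ in $\D\setminus\{0\}$, accumulating only at $0$ and satisfying $\sum r_j/|a_j|<\infty$, such that
\[
D=\D\setminus\Big(\{0\}\cup\bigcup_j\overline\Delta(a_j,r_j)\Big)
\]
is $\gamma$-complete but not $c$-complete. For every $n\geq 1$, the same is true of the bounded domain of holomorphy $D\times\D^{n-1}$.

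\subsection{Problem B}

For a plane domain $D$, define
\begin{equation}\label{eq.Gamma}
\Gamma_D(z)=\sum_{k\in\Z}4^k\ac E_k(z),\qquad z\in D.
\end{equation}
Hallstrom \cite{hal} showed that a series of this form decides whether there is a bounded point derivation at a boundary point. In Section \ref{sec.cap} we prove a uniform interior version of his theorem, by the same classical methods.

\medskip\noindent
{\bf Theorem \ref{thm.cap}.}
There is an absolute constant $C$ such that $C^{-1}\Gamma_D\le\gamma_D\le C\,\Gamma_D$ for every plane domain $D$. In particular, a bounded plane domain is $\gamma$-complete if and only if $\int_\alpha\Gamma_D\,|dz|=\infty$ for every path $\alpha$ that converges to a boundary point.

\medskip
In Section \ref{sec.cons} we draw three consequences. The first two show that the domain in Theorem \ref{thm.main} could not contain a sector with vertex at $0$, and that its discs could not satisfy $\sum(r_j/|a_j|)^s<\infty$ for any $s<1$.

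\medskip\noindent
{\bf Theorems \ref{thm.cone} and \ref{thm.power}, Corollary \ref{cor.reg}.}
Let $D$ be a bounded $\gamma$-complete plane domain.
\begin{itemize}
\item If each boundary point is a vertex of an open triangle in $D$, then $D$ is $c$-complete.
\item If $\zeta\in\partial D$ and $0<s<1$, then the part of $\C\setminus(D\cup\{\zeta\})$ near $\zeta$ cannot be covered by discs $\overline\Delta(a_j,r_j)$ that omit $\zeta$ and satisfy $\sum(r_j/|a_j-\zeta|)^s<\infty$.
\item $D$ is regular for the Dirichlet problem.
\end{itemize}

\subsection{Problem C}

A plane domain is hyperbolic in either sense exactly when it carries a nonconstant bounded holomorphic function \cite{jp}. In Sections \ref{sec.cover} and \ref{sec.deg} we show that in two variables the answer to Problem C is no, in both directions.

\medskip\noindent
{\bf Theorem \ref{thm.cover}.}
There is a $\gamma$-complete domain of holomorphy in $\C^2$ that is not $c$-hyperbolic.

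\medskip\noindent
{\bf Theorem \ref{thm.deg}.}
There is a contractible domain of holomorphy in $\C^2$ that is $c$-hyperbolic and finitely compact, but not $\gamma$-hyperbolic.

\medskip
Taking products with polydiscs gives examples in all higher dimensions. The first domain is obtained by thickening a curve on which the bounded functions do not separate points. Such curves go back to Myrberg \cite{myr}. That his phenomenon can survive the removal of small discs around the branch points was discovered by Hayashi and Nakai \cite{hn}; see also \cite{hns}. We prove the case we need. The second domain uses an idea of Sibony \cite{sib}, that the radius of a Hartogs domain can force Taylor coefficients of bounded functions to be much smaller than the Cauchy estimates suggest.

\section{A Complete Metric with an Incomplete Distance}
\label{sec.exist}

We begin with a simple test for completeness. Boundaries are taken in $\C$.

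\begin{lem}\label{lem.test}
Let $D$ be a plane domain with $\gamma_D\ge1$. Suppose that for each $\zeta\in\partial D$ there is $f\in\ess(D)$ such that $|f(z)|\to1$ as $z\to\zeta$. Then $D$ is $\gamma$-complete.
\end{lem}
\begin{proof}
A path $\alpha$ of finite $\gamma$-length has finite Euclidean length, so it converges to a point $\zeta$ of $\overline D$. For every $f\in\ess(D)$ the path $f\circ\alpha$ has finite hyperbolic length, so it stays in a compact subset of $\D$. Hence $\zeta\notin\partial D$.
\end{proof}

The next lemma contains the difference between the kernels $1/|z|$ and $1/|z|^2$.

\begin{lem}\label{lem.sums}
Divide a closed square $Q$ of side $1$ into $N^2$ congruent squares. For a point $z\in\C$ that is not the center of one of them, let $d_1\le d_2\le\dots\le d_{N^2}$ be the distances from $z$ to the centers.
\begin{itemize}
\item[(i)] We have $\sum_{m\ge2}1/d_m\le8N^2$. If $d_1\ge1/(2N)$, then $\sum_{m\ge1}1/d_m\le8N^2$.
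\item[(ii)] If $z\in Q$, then $\sum_{m\ge1}1/d_m^2\ge\frac14N^2\log N$.
\end{itemize}
\end{lem}
\begin{proof}
(i) The centers are at least $1/N$ apart, so $d_m\ge1/(2N)$ for $m\ge2$. Whenever $d_m\geq 1/(2N)$, the open discs of radius $1/(2N)$ about the first $m$ centers are disjoint and lie in $\Delta(z,2d_m)$. Comparing areas gives $1/d_m\le4N/\sqrt m$. Now use $\sum_{m\le N^2}m^{-1/2}\le2N$.

(ii) Let $k=\lceil\sqrt m\,\rceil$, so that $k\le N$ and $k\le2\sqrt m$. Some $k\times k$ block of the small squares contains $z$. Its $k^2\ge m$ centers are within $\sqrt2\,k/N$ of $z$, so $d_m^2\le8m/N^2$. Now use $\sum_{m\le N^2}1/m\ge2\log N$.
\end{proof}

\begin{thm}\label{thm.line}
Let $\omega:\C\to[1,\infty)$ be continuous and let $\epsilon>0$. There is a locally finite family of pairwise disjoint closed discs in $\C\setminus\R$, with summable radii, whose complement $D$ has the following properties.
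\begin{itemize}
\item[(i)] $\gamma_D\ge\omega$ on $D$, and $D$ is $\gamma$-complete.
\item[(ii)] $c_D(x,y)\le\epsilon$ for all $x,y\in\R$, and $c_D(x,y)\to0$ as $x,y\to\infty$ in $\R$.
\end{itemize}
\end{thm}
\begin{proof}
Let $Q$ run over the closed unit squares with vertices in $\Z+i\Z$. First choose numbers $\epsilon_Q>0$ with
\[
\sum_Q\epsilon_Q\le\frac{\tanh\epsilon}{48},
\]
and then choose integers $N_Q$ with
\begin{equation}\label{eq.N}
\frac{\epsilon_Q}{8}\log N_Q\ \ge\ \max_Q\omega.
\end{equation}
Divide $Q$ into $N_Q^2$ congruent squares, and let $A_Q$ be the set of their centers. For $a\in A_Q$ let $r_a=\epsilon_Q/N_Q^2$, and define
\[
D=\C\setminus\bigcup_Q\bigcup_{a\in A_Q}\overline\Delta(a,r_a).
\]
The radii add up to $\sum\epsilon_Q$. As $2r_a<1/(24N_Q)$, even the doubled disc $\overline\Delta(a,2r_a)$ lies in the interior of its small square. So $D$ is a domain, and it contains $\R$ and the boundary of every $Q$.

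Let
\[
s_Q(z)=\sum_{a\in A_Q}\frac{r_a}{|z-a|}.
\]
On $D$ the largest term of this sum is less than $1$. A real number is at distance at least $1/(2N_Q)$ from $A_Q$. Hence Lemma \ref{lem.sums}(i) gives
\begin{equation}\label{eq.s}
s_Q<1+8\epsilon_Q<2\ \text{ on }D\qquad\text{and}\qquad s_Q\le8\epsilon_Q\ \text{ on }\R.
\end{equation}

To prove (i), fix $z\in D$ and a square $Q$ containing it. For any unimodular constants $\tau_a$, the function
\[
f(\zeta)=\frac12\sum_{a\in A_Q}\frac{\tau_ar_a}{\zeta-a}
\]
is in $\ess(D)$, by \eqref{eq.s}. Taking $\tau_a=-(z-a)^2/|z-a|^2$, and using Lemma \ref{lem.sums}(ii) and \eqref{eq.N}, we get
\[
\gamma_D(z)\ \ge\ f'(z)\ =\ \frac12\sum_{a\in A_Q}\frac{r_a}{|z-a|^2}\ \ge\ \frac{\epsilon_Q}8\log N_Q\ \ge\ \omega(z).
\]
Each point of $\partial D$ lies on a circle $|\zeta-a|=r_a$, and $r_a/(\zeta-a)$ is in $\ess(D)$. So $D$ is $\gamma$-complete by Lemma \ref{lem.test}.

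To prove (ii), let $f\in\ess(D)$ and $x,y\in\R$. For a large integer $R$, let $\Sigma_R$ be the square with vertices $\pm R\pm iR$. By Cauchy's formula,
\[
f(x)-f(y)=\frac1{2\pi i}\Big(\int_{\partial\Sigma_R}-\sum_{a\in\Sigma_R}\int_{|\zeta-a|=2r_a}\Big)f(\zeta)\Big(\frac1{\zeta-x}-\frac1{\zeta-y}\Big)\,d\zeta,
\]
where the sum is over the centers in $\Sigma_R$. On $\partial\Sigma_R$ the integrand is $O(R^{-2})$, so the first integral tends to $0$ as $R\to\infty$. Since $2r_a\le|x-a|/12$, we have
\[
\frac1{2\pi}\int_{|\zeta-a|=2r_a}\frac{|d\zeta|}{|\zeta-x|}\ \le\ \frac{2r_a}{|x-a|-2r_a}\ \le\ \frac{3r_a}{|x-a|},
\]
and likewise for $y$. Writing $S=\sum_Qs_Q$, we conclude that $|f(x)-f(y)|\le3S(x)+3S(y)$. As $f$ was arbitrary,
\[
\tanh c_D(x,y)\ \le\ 3S(x)+3S(y).
\]
By \eqref{eq.s} the right-hand side is at most $48\sum\epsilon_Q\le\tanh\epsilon$. Each $s_Q$ vanishes at infinity, so \eqref{eq.s} and dominated convergence show that $S(x)\to0$ as $x\to\infty$ in $\R$.
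\end{proof}

\begin{thm}\label{thm.main}
There are pairwise disjoint discs $\overline\Delta(a_j,r_j)$ in $\D\setminus\{0\}$, accumulating only at $0$ and satisfying $\sum r_j/|a_j|<\infty$, such that
\[
D=\D\setminus\Big(\{0\}\cup\bigcup_j\overline\Delta(a_j,r_j)\Big)
\]
is $\gamma$-complete but not $c$-complete. For every $n\geq 1$, the same is true of the bounded domain of holomorphy $D\times\D^{n-1}$.
\end{thm}
\begin{proof}
Let $D_0$ be the domain of Theorem \ref{thm.line} with $\omega=1$ and $\epsilon=1$. It is $\gamma$-complete, and the positive integers form a $c_{D_0}$-Cauchy sequence with no limit.

Let $\overline\Delta(b_0,\rho_0)$ be one of the deleted discs, and let $D$ be the image of $D_0$ under $z\mapsto\rho_0/(z-b_0)$. Any other deleted disc $\overline\Delta(b_j,\rho_j)$ is sent to a disc $\overline\Delta(a_j,r_j)$ with
\[
\frac{r_j}{|a_j|}=\frac{\rho_j}{|b_j-b_0|}.
\]
These numbers are summable, and $b_j\to\infty$, so $D$ has the stated form.

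The coordinates of a path of finite $\gamma$-length in $D\times\D^{n-1}$ have finite $\gamma$-length in the factors, so the product is $\gamma$-complete. The map $z\mapsto(z,0)$ carries a divergent $c_D$-Cauchy sequence to a divergent Cauchy sequence in the product.
\end{proof}

\section{The Carath\'eodory Metric of a Plane Domain}
\label{sec.cap}

In this section $D$ is an arbitrary plane domain, and $C$ denotes an absolute constant whose value may change. After a translation it is enough to compare $\gamma_D$ and $\Gamma_D$ at the point $0\in D$. We write
\[
E_k=E_k(0),\qquad t_k=2^k\ac E_k.
\]
Then $0\le t_k\le2$, the set $E_k$ is empty for large $k$, and $\Gamma_D(0)=\sum2^kt_k$.

The upper bound comes from Vitushkin's localization operator \cite{vit}.

\begin{lem}\label{lem.upper}
$\gamma_D(0)\le C\,\Gamma_D(0)$.
\end{lem}
\begin{proof}
Let $f\in\ess(D)$, and set $f=0$ off $D$. Fix a smooth function $\chi$ that equals $1$ for $|\zeta|\le1$ and $0$ for $|\zeta|\ge2$. Let $\chi_k(\zeta)=\chi(2^k\zeta)$ and
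\[
I_k=-\frac1\pi\int\frac{f(\zeta)\,\dbar\chi_k(\zeta)}{\zeta^2}\,dA(\zeta).
\]
By the Cauchy--Pompeiu formula, $I_k=f'(0)$ for large $k$. Also $|I_k|\le C2^k$, so $I_k\to0$ as $k\to-\infty$. Therefore
\begin{equation}\label{eq.tele}
|f'(0)|\le\sum_{k\in\Z}|I_k-I_{k+1}|.
\end{equation}

The function $\psi_k=(\chi_k-\chi_{k+1})/\zeta^2$ is supported in the annulus $2^{-k-1}\le|\zeta|\le2^{-k+1}$, and satisfies $|\psi_k|\le C4^k$ and $|\dbar\psi_k|\le C8^k$. Define
\[
T_k(z)=\psi_k(z)f(z)+\frac1\pi\int\frac{f(\zeta)\,\dbar\psi_k(\zeta)}{\zeta-z}\,dA(\zeta).
\]
Then $\dbar T_k=0$ both on $D$ and outside the annulus, so $T_k$ is holomorphic off $E_k$. The integral of $1/|\zeta-z|$ over the annulus is at most $C2^{-k}$, so $|T_k|\le C4^k$. Finally $T_k(\infty)=0$ and $T_k'(\infty)=I_k-I_{k+1}$. Hence $|I_k-I_{k+1}|\le C4^k\ac E_k$, and the lemma follows from \eqref{eq.tele}.
\end{proof}

For the lower bound we need one function for each annulus.

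\begin{lem}\label{lem.block}
For each $k$ there is a holomorphic function $g_k$ on $D$ such that $g_k'(0)=2^kt_k$, $|g_k|\le8$, and
\[
|g_k(z)|\le128\,t_k\qquad\text{unless}\qquad 2^{-k-2}<|z|<2^{-k+2}.
\]
\end{lem}
\begin{proof}
If $t_k=0$, take $g_k=0$. Otherwise let $f$ be holomorphic off $E_k$, with $|f|\le1$, $f(\infty)=0$ and $f'(\infty)=\ac E_k$. Define
\[
h(z)=2^k\big(\ac E_k-zf(z)\big),\qquad g_k(z)=2^kz\,h(z).
\]
As $h(\infty)=0$, both functions are holomorphic on the complement of $E_k$ in the sphere. The maximum principle gives $|h|\le4$ and then $|g_k|\le8$. Moreover $g_k(0)=0$ and $g_k'(0)=2^kt_k$.

For $z\notin E_k$, the function $\zeta\mapsto(g_k(\zeta)-g_k(z))/(\zeta-z)$ is holomorphic off $E_k$ and vanishes at $\infty$. By the maximum principle it is bounded by $16/\dist(z,E_k)$. Its derivative at $\infty$ is $g_k(\infty)-g_k(z)$, so
\[
|g_k(z)-g_k(\infty)|\le\frac{16\ac E_k}{\dist(z,E_k)}.
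\]
If $|z|\le2^{-k-2}$ or $|z|\ge2^{-k+2}$, the right-hand side is at most $64\,t_k$. Apply this at $z$ and at $0$.
\end{proof}

\begin{lem}\label{lem.lower}
$\Gamma_D(0)\le C\gamma_D(0)$.
\end{lem}
\begin{proof}
A given $z$ is exceptional in Lemma \ref{lem.block} for at most four values of $k$. So if $J\subset\Z$ is finite, then $|\sum_Jg_k|\le32+128\sum_Jt_k$ on $D$, and hence
\begin{equation}\label{eq.J}
\sum_{k\in J}2^kt_k\ \le\ \Big(32+128\sum_{k\in J}t_k\Big)\gamma_D(0).
\end{equation}
If $\sum_{k\in\Z}t_k\le1$, we let $J$ exhaust $\Z$ and are done. Otherwise let $m$ be the largest integer such that $\sum_{k\ge m}t_k>1$. This sum has finitely many nonzero terms and is at most $3$. So \eqref{eq.J} gives $\sum_{k\ge m}2^kt_k\le416\,\gamma_D(0)$. The remaining terms satisfy
\[
\sum_{k<m}2^kt_k\ \le\ 2\cdot2^m\ \le\ 2\sum_{k\ge m}2^kt_k. \qedhere
\]
\end{proof}

\begin{thm}\label{thm.cap}
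There is an absolute constant $C$ such that $C^{-1}\Gamma_D\le\gamma_D\le C\,\Gamma_D$ for every plane domain $D$. In particular, a bounded plane domain is $\gamma$-complete if and only if $\int_\alpha\Gamma_D\,|dz|=\infty$ for every path $\alpha$ that converges to a boundary point.
\end{thm}
\begin{proof}
The inequalities are Lemmas \ref{lem.upper} and \ref{lem.lower}. On a bounded domain $\gamma_D$ is bounded below, so every path of finite $\gamma$-length converges to a point of $\overline D$.
\end{proof}

\section{Consequences of Completeness in the Plane}
\label{sec.cons}

Here constants may depend on the domain and on the boundary point under discussion. Our first result applies, for example, to a disc with a compact subset of a diameter removed. It also applies to Zalcman domains, for which the discs in Theorem \ref{thm.main} would be centered on the positive axis.

\begin{thm}\label{thm.cone}
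Let $D$ be a bounded plane domain, and suppose that each boundary point is a vertex of an open triangle contained in $D$. Then $D$ is $\gamma$-complete if and only if it is $c$-complete.
\end{thm}
\begin{proof}
Suppose $D$ is not $c$-complete. By Theorem \ref{thm.ss} there is $\zeta\in\partial D$ with
\[
\sum_{j\ge0}2^j\ac E_j(\zeta)<\infty.
\]
Let $z_t$ be the point at distance $t$ from $\zeta$ on the bisector of a triangle in $D$ with vertex $\zeta$. There are $\kappa,t_0>0$ such that $\dist(z_t,\partial D)\ge\kappa t$ for $0<t\le t_0$.

If $E_k(z_t)$ is not empty, then $t\le2^{1-k}/\kappa$. In that case
\[
E_k(z_t)\subseteq\{\zeta\}\cup\bigcup_{j\ge k-l}E_j(\zeta),
\]
where the integer $l\geq 0$ depends only on $\kappa$. The terms of \eqref{eq.Gamma} with $k<0$ add up to at most $2$. So by Theorem \ref{thm.tolsa},
\[
\int_0^{t_0}\Gamma_D(z_t)\,dt\ \le\ 2t_0+C\sum_{k\ge0}2^k\sum_{j\ge k-l}\ac E_j(\zeta)\ \le\ 2t_0+C\sum_{j\ge-l}2^j\ac E_j(\zeta)\ <\ \infty.
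\]
By Theorem \ref{thm.cap}, $D$ is not $\gamma$-complete. The other direction is \eqref{eq.chain}.
\end{proof}

\begin{thm}\label{thm.power}
Let $D$ be a bounded plane domain, let $\zeta\in\partial D$, and let $0<s<1$. Suppose that for some $R>0$
\[
\overline\Delta(\zeta,R)\setminus D\ \subseteq\ \{\zeta\}\cup\bigcup_j\overline\Delta(a_j,r_j),
\]
where $r_j<|a_j-\zeta|$ and $\sum_j(r_j/|a_j-\zeta|)^s<\infty$. Then $D$ is not $\gamma$-complete.
\end{thm}
\begin{proof}
We may assume $\zeta=0$. The distance from $a_j$ to the line $e^{i\theta}\R$ is $d_j=|a_j||\sin(\theta-\arg a_j)|$. Since $|\sin\theta|^{-s}$ is integrable, we can fix $\theta$ so that $\sum(r_j/d_j)^s<\infty$. Then $\sum r_j/d_j<\infty$, and $r_j\le d_j/2$ for all but finitely many $j$. The exceptional discs omit $0$, so after decreasing $R$ we may discard them.

The segment $\sigma=\set{te^{i\theta}}{0<t\le R/2}$ now lies in $D$. Let $z\in\sigma$ and suppose $2^{1-k}\le R/2$. A disc $\overline\Delta(a_j,r_j)$ that meets $E_k(z)$ has $|z-a_j|\le2^{2-k}$, because $r_j\le|z-a_j|/2$. By Theorem \ref{thm.tolsa},
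\[
\ac E_k(z)\ \le\ C\sum_{|z-a_j|\le2^{2-k}}r_j.
\]
The other values of $k$ contribute at most $C/R$ to $\Gamma_D(z)$. Summing over $k$, we get
\[
\Gamma_D(z)\ \le\ \frac CR+C\sum_j\frac{r_j}{|z-a_j|^2},\qquad z\in\sigma.
\]
The integral of $|z-a_j|^{-2}$ along the whole line is $\pi/d_j$. So $\int_\sigma\Gamma_D\,|dz|<\infty$, and Theorem \ref{thm.cap} applies.
\end{proof}

By Theorem \ref{thm.main}, the conclusion is false for $s=1$.

\begin{cor}\label{cor.reg}
A bounded $\gamma$-complete plane domain is regular for the Dirichlet problem.
\end{cor}
\begin{proof}
We first recall why a bounded Borel set of logarithmic capacity at most $\ell$, where $\ell>0$, can be covered by discs whose radii satisfy $\sum r^{1/2}\le C\ell^{1/2}$. By Frostman's lemma \cite[Thm.~8.8]{mat}, the set carries a measure $\mu$ with $\mu(\Delta(z,r))\le r^{1/2}$ for all $z$ and $r$, whose mass $m$ is at least a constant times its $\frac12$-dimensional Hausdorff content. If $m>0$, then
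\[
\int\log^+\frac{m^2}{|z-w|}\,d\mu(w)=\int_0^{m^2}\mu(\Delta(z,r))\,\frac{dr}r\le2m
\]
for every $z$. Applying this to the energy of $\mu/m$ gives $\ell\ge m^2/e^2$, as required.

Now suppose that $0$ is an irregular boundary point of $D$. Let $\ell_k$ be the logarithmic capacity of $F_k=\set{z\notin D}{2^{-k}<|z|\le2^{1-k}}$. By Wiener's criterion \cite[Sec.~5.4]{ran}, the series $\sum_{k\geq 1} k/\log(2/\ell_k)$ converges. So $\ell_k\le4^{-k}$ for large $k$. For these $k$, cover $F_k$ by closed discs that meet it and satisfy $\sum r^{1/2}\le C2^{-k}$. Once $k$ is large, each of these discs has $r<2^{-k-1}$, and its center has $|a|\ge2^{-k-1}$. Their contribution to $\sum(r/|a|)^{1/2}$ is therefore at most $C2^{-k/2}$. By Theorem \ref{thm.power}, $D$ is not $\gamma$-complete.
\end{proof}

\begin{ques}
Is there an analogue of Theorem \ref{thm.cone} for bounded domains with Lipschitz boundary in $\C^n$?
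\end{ques}

\section{A Complete Metric without Separation of Points}
\label{sec.cover}

Both of our examples in $\C^2$ are built from one function on the disc. Choose integers $1=n_2<n_3<\cdots$ inductively so that the discs $U_k=\set{z}{|z|^{n_k}<1/2}$ satisfy
\begin{equation}\label{eq.nk}
e^k|z|^{n_k}\le4^{-k}\qquad\text{for }z\in\overline{U}_{k-1},\ k\ge3.
\end{equation}
These discs increase to $\D$. Define
\[
p_k(z)=1-e^kz^{n_k},\qquad B=\prod_{k\ge2}p_k.
\]
By \eqref{eq.nk}, the product converges locally uniformly on $\D$.

\begin{lem}\label{lem.B}
Let $W_k=\set{z}{|p_k(z)|<1/2}$.
\begin{itemize}
\item[(i)] $W_k$ is contained in $U_k$, and for $k\geq 3$ it is disjoint from $\overline U_{k-1}$.
\item[(ii)] $p_k$ maps each of the $n_k$ components of $W_k$ conformally onto $\Delta(0,1/2)$. The function $B$ has one simple zero in each component of each $W_k$, and no other zeros.
\item[(iii)] On $\partial U_k$ we have $|p_k|\ge e^k/4$ and $|B|\ge e^k/8$.
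\end{itemize}
\end{lem}
\begin{proof}
On $W_k$ we have $1/2<e^k|z|^{n_k}<3/2$, which together with \eqref{eq.nk} gives (i). So the sets $W_k$ are disjoint. The only possible critical value of $p_k$ is $1$, and (ii) follows. On $\partial U_k$ we have $|p_j|\ge e^j/2-1\ge e^j/4>1$ for $2\leq j\le k$, while $\prod_{j>k}|p_j|\ge1/2$ by \eqref{eq.nk}. This gives (iii).
\end{proof}

Let $\delta_k=\exp(-4^{k+1})$, and define
\[
D=\D\setminus\bigcup_{k\ge2}\set{z}{|p_k(z)|\le\delta_k^2},\qquad V=\set{(z,w)\in D\times\C}{w^2=B(z)}.
\]
We have removed from $\D$ a locally finite family of disjoint closed Jordan regions, one around each zero of $B$. So $D$ is a domain, and $V$ is an unbranched double cover of $D$. The functions $z$ and $\delta_k^2/p_k$ are in $\ess(D)$, so $D$ is $\gamma$-complete by Lemma \ref{lem.test}.

\begin{lem}\label{lem.myr}
Every bounded holomorphic function $f$ on $V$ satisfies $f(z,w)=f(z,-w)$.
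\end{lem}
\begin{proof}
Let $g$ be holomorphic on $V$, odd in $w$, and bounded by $1$. We must show that $g=0$. Note that $g^2$ is a holomorphic function of $z\in D$.

On a component of $W_k$ we can write $B=p_kq^2$, with $q$ holomorphic and free of zeros. Then $t=w/q$ satisfies $t^2=p_k$, and it maps the part of $V$ over this component biholomorphically onto the annulus $\delta_k<|t|<2^{-1/2}$. As $g$ is odd in $t$, its Laurent series has no constant term. So where $|t|=\delta_k^{1/2}$ the Cauchy estimates give
\[
|g|\ \le\ \sum_{m\ge1}\big((2\delta_k)^{m/2}+\delta_k^{m/2}\big)\ \le\ 5\,\delta_k^{1/2}.
\]
Since $5^4\delta_k\le e^{-k}$, it follows that
\begin{equation}\label{eq.small}
|g|^4\le e^{-k}|p_k|\qquad\text{where }|p_k|=\delta_k.
\end{equation}

The function
\[
h_j=\frac{\log(2e^j/|p_j|)}{\log(2e^j/\delta_j)}
\]
is nonnegative and harmonic on $D$, and equals $1$ where $|p_j|=\delta_j$. Fix $k$. The open set
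\[
\Omega_k=U_k\setminus\bigcup_{2\leq j\le k}\set{z}{|p_j(z)|\le\delta_j}
\]
is relatively compact in $D$. We claim that on $\Omega_k$
\begin{equation}\label{eq.two}
|g|^4\ \le\ 4|p_k|\exp\Big(-k+k\sum_{2\le j<k}h_j\Big).
\end{equation}
The logarithm of the right-hand side is harmonic on $D$, so it is enough to check \eqref{eq.two} on $\partial\Omega_k$. On $\partial U_k$ the right-hand side is at least $1$, by Lemma \ref{lem.B}(iii). It is also at least $1$ where $|p_j|=\delta_j$ for some $j<k$, since there $h_j=1$ and $4|p_k|\ge1$. Where $|p_k|=\delta_k$ we use \eqref{eq.small}. This proves the claim.

Suppose now that $|z|<e^{-2}/4$. Then $|p_j(z)-1|\le1/4$ for all $j\geq 2$. So $z\in\Omega_k$, and
\[
\sum_{j\ge2}h_j(z)\ \le\ \sum_{j\ge2}\frac{j+1}{4^{j+1}}\ <\ \frac12.
\]
By \eqref{eq.two}, $|g|^4\le5e^{-k/2}$ over $z$, for every $k$. So $g^2$ vanishes on a disc, and hence on $D$.
\end{proof}

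\begin{thm}\label{thm.cover}
The set
\[
G=\set{(z,w)\in D\times\C}{|w^2/B(z)-1|<1}
\]
is a $\gamma$-complete domain of holomorphy. Every bounded holomorphic function on $G$ is even in $w$, so $G$ is not $c$-hyperbolic.
\end{thm}
\begin{proof}
The map $\pi(z,w)=(z,\,w^2/B(z)-1)$ is an unbranched double covering of $D\times\D$ by $G$. A loop in $D$ that surrounds exactly one zero of $B$ exchanges the sheets, so $G$ is connected. It is the preimage of $\D$ under a holomorphic function on $D\times\C$, so it is a domain of holomorphy.

Since $\pi$ is a local biholomorphism into a bounded domain, $G$ is $\gamma$-hyperbolic. If $\alpha$ has finite $\gamma$-length in $G$, then $\pi\circ\alpha$ has finite $\gamma$-length in $D\times\D$, and therefore converges to a point of $D\times\D$. As $\pi$ is a covering, $\alpha$ converges to a point of $G$.

Finally, let $f$ be bounded and holomorphic on $G$. Every point of $G$ has the form $(z,\sigma w)$, with $(z,w)\in V$ and $|\sigma^2-1|<1$. For each such $\sigma$, apply Lemma \ref{lem.myr} to the function $(z,w)\mapsto f(z,\sigma w)$.
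\end{proof}

\section{A Complete Distance with a Degenerate Metric}
\label{sec.deg}

We keep the function $B$ and the discs $U_k$ of Section \ref{sec.cover}. Let $a_1,a_2,\dots$ be the zeros of $B$.

\begin{lem}\label{lem.moment}
There is a summable sequence of positive numbers $\kappa_j$ with the following property. If $|b_j|\le\kappa_j$ for all $j$, and $\sum_jb_jP(a_j)=0$ for every polynomial $P$, then every $b_j$ is zero.
\end{lem}
\begin{proof}
For $i\le m$, choose a polynomial $P_{i,m}$ that equals $1$ at $a_i$ and $0$ at the other points of $\{a_1,\dots,a_m\}$. Let
\[
M_m=\max_{i\le l\le m}\ \sup_\D|P_{i,l}|,\qquad\kappa_j=\frac{2^{-j}}{M_j}.
\]
The numbers $M_m$ are nondecreasing and at least $1$. Applying the hypothesis to $P_{i,m}$ gives $|b_i|\le M_m\sum_{j>m}\kappa_j\le2^{-m}$ for every $m\ge i$.
\end{proof}

\begin{lem}\label{lem.A}
There is a holomorphic function $A$ on $\D$ such that $|A|\le|B|$ on every circle $\partial U_k$, and
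\[
0<|A(a_j)|^{1/3}\le\min\big(1,\ \kappa_j|B'(a_j)|\big)\qquad\text{for all }j.
\]
\end{lem}
\begin{proof}
The circles $\partial U_k$ accumulate only on $\partial\D$ and contain no zero of $B$. So the distance $d_j$ from $a_j$ to their union is positive. If $0<\eta_j\le2^{-j}d_j$, then
\[
A(z)=B(z)\sum_j\frac{\eta_j}{z-a_j}
\]
is holomorphic on $\D$, and $|A|\le|B|$ on the circles. As $A(a_j)=\eta_jB'(a_j)$ and $B'(a_j)\ne0$, it remains only to take each $\eta_j$ small enough.
\end{proof}

\begin{thm}\label{thm.deg}
Define $\Phi:\D\times\C\to\C^5$ by
\[
\Phi(z,w)=\big(z,\ w^2A(z),\ w^2B(z),\ w^3A(z),\ w^3B(z)\big).
\]
Then $G=\Phi^{-1}(\D^5)$ is a contractible domain of holomorphy that is $c$-hyperbolic and finitely compact. However
\[
\gamma_G\big((z,0);(0,1)\big)=0\qquad\text{for every }z\in\D.
\]
\end{thm}
\begin{proof}
The functions $A$ and $B$ have no common zero, so $\beta=\max(|A|,|B|)$ is positive and continuous. We have
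\[
G=\set{(z,w)\in\D\times\C}{|w|\max(\beta(z)^{1/2},\beta(z)^{1/3})<1}.
\]
So $G$ is contractible. It is a domain of holomorphy, being the preimage of $\D^5$ under a holomorphic map on $\D\times\C$.

The point $\Phi(z,w)$ determines $z$, $w^2$ and $w^3$. Hence $\Phi$ is injective, and $G$ is $c$-hyperbolic. Since $\beta$ is bounded below on compact subsets of $\D$, the map $\Phi:G\to\D^5$ is proper. It sends each $c_G$-ball into a compact subset of $\D^5$, so $G$ is finitely compact.

Let $f\in\ess(G)$ and $g(z)=\frac{\partial f}{\partial w}(z,0)$. We must show that $g=0$. By the Cauchy estimates,
\[
|g|\le\max(\beta^{1/2},\beta^{1/3}).
\]
On $\partial U_k$ we have $\beta=|B|$, and $|B|\geq e^k/8>1$ when $k\ge3$. Therefore
\begin{equation}\label{eq.decay}
\sup_{\partial U_k}|g/B|\ \le\ (e^k/8)^{-1/2}\ \to\ 0\qquad\text{as }k\to\infty.
\end{equation}
By Lemma \ref{lem.A}, the residue $b_j=g(a_j)/B'(a_j)$ of $g/B$ at $a_j$ satisfies $|b_j|\le\kappa_j$. If $P$ is a polynomial, the residue theorem and \eqref{eq.decay} give
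\[
\sum_jb_jP(a_j)=\lim_{k\to\infty}\frac1{2\pi i}\int_{\partial U_k}\frac{g(z)P(z)}{B(z)}\,dz=0.
\]
By Lemma \ref{lem.moment} all the residues vanish, so $g/B$ is holomorphic on $\D$. Now \eqref{eq.decay} and the maximum principle show that $g=0$.
\end{proof}

\end{document}
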